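\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\calF}{\mathcal F}
\newcommand{\calR}{\mathcal R}
\newcommand{\st}{{\star}}

\title[Invariant valuations on Lie groups: short proofs]{Short proofs of three theorems on invariant valuations on Lie groups}
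\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernig, Faifman and Kotrbat\'y computed the convolution of invariant valuations on compact Lie groups, determined the groups with non-obvious bi-invariant smooth valuations, and extended the convolution to unimodular groups. We give simpler proofs of these three theorems. The classification follows from an elementary estimate for linear groups preserving a differential form on a sphere. The two theorems on convolution follow from a description of the convolution of forms as one coefficient of a wedge product.
\end{abstract}

\maketitle

\section{Introduction}

Minkowski addition induces a product on the smooth translation-invariant valuations on a vector space, the convolution of Bernig and Fu \cite{BF}. Within Alesker's theory of valuations on manifolds, addition can be replaced by the multiplication $m$ of a compact Lie group. This leads to the convolution $\phi\circledast\psi=m_*(\phi\boxtimes\psi)$ of Alesker and Bernig \cite{AB}. The two operations were brought together by Bernig, Faifman and Kotrbat\'y \cite{BFK}. Our purpose is to give simpler proofs of the three main theorems of that paper, whose lettering we keep.

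Let $G$ be a Lie group of dimension $n\geq1$, with Lie algebra $\g$ and left Haar measure $\vol$. Left translation identifies its cosphere bundle $\pi:\p\to G$ with $G\times S$, where $S=\p_+(\g^*)$ is the sphere of rays in $\g^*$. A smooth valuation $\phi\in\calV^\infty(G)$ is given by a smooth measure $\nu$ on $G$ and an $(n-1)$-form $\omega$ on $\p$. It is also encoded by a function $c_\phi$ on $G$ and an $n$-form $\tau_\phi$ on $\p$. We write $\phi=[[\nu,\omega]]=\{c_\phi,\tau_\phi\}$, see Section \ref{s:prelim}. The superscripts $L_G$ and $G\times G$ indicate left- and bi-invariance.

Suppose that $G$ is unimodular. Call a pair $(\nu,\omega)$ \emph{admissible} if $\omega$ is left-invariant and $d\omega$ is vertical. Every $\psi\in\calV^\infty(G)^{L_G}$ is represented by an admissible pair $(\nu_\psi,\omega_\psi)$, and $\nu_\psi=\mu(\psi)\vol$ for a number $\mu(\psi)$ depending only on $\psi$ (Proposition \ref{prop:admissible}).

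For $X\in\Lambda^k\g$ put $\st X=\vol(X\wedge\bullet)\in\Lambda^{n-k}\g^*$. Left-invariant forms on $\p$ are sums of terms $\beta\wedge\st X$ with $\beta\in\Omega(S)$. Let $e_i$ be a basis of $\g$, let $e_i^*$ be the dual basis, and let $e_i^\sharp$ be the vector fields on $S$ generating the coadjoint action. The convolution $\tau*\zeta$ of a bi-invariant $n$-form and a left-invariant $q$-form is the left-invariant $q$-form obtained by bilinear extension from
\begin{equation}\label{eq:forms}
(\beta\wedge\st X)*(\gamma\wedge\st Y)=\sum_{I}(-1)^{(n+q)(k+r)+kr}\,\iota_{e_I^\sharp}\beta\wedge\gamma\wedge\st(X\wedge\iota_{e_I^*}Y).
\end{equation}
Here $k=\deg\beta=\deg X$, the sum is over all $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$, and both contractions are performed in the order $i_1,\dots,i_r$. This is the definition of \cite{BFK}; the sign is denoted there by $\epsilon^{n,q}_{k,l,k+l-r}$, with $l=\deg\gamma$.

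\begin{MainTheorem}\label{thm:A}
Let $G$ be compact and $\vol(G)=1$. Let $\phi\in\calV^\infty(G)^{G\times G}$, and let $\psi\in\calV^\infty(G)^{L_G}$ be represented by an admissible pair $(\nu_\psi,\omega_\psi)$. Then $\mu(\psi)=\psi(G)$, and $\phi\circledast\psi$ equals
\begin{equation}\label{eq:main}
\{c_\phi\,\mu(\psi)+\pi_*(\tau_\phi*\omega_\psi),\ \tau_\phi*\tau_\psi\}.
\end{equation}
\end{MainTheorem}

A smooth valuation is \emph{non-obvious} if it is not a linear combination of $\vol$ and the Euler characteristic $\chi$.

\begin{MainTheorem}\label{thm:B}
A Lie group $G$ of dimension $n\geq2$ has a non-obvious bi-invariant smooth valuation exactly when it has a bi-invariant riemannian metric. For a connected group with such a metric, $\calV^\infty(G)^{G\times G}$ has finite dimension if and only if $G$ is isomorphic to $S^3$ or $\mathrm{SO}(3)$.
\end{MainTheorem}

For connected groups, the first assertion is proved in \cite{BFK} by applying the Alesker--Fourier transform to the principal symbol, and then studying adjoint orbits with John ellipsoids and the Killing form. The same authors later removed connectedness \cite[Theorem A]{BFK2}, using what they describe as deep results from group theory. Their proof of the second assertion uses the classifications of transitive actions on spheres and of isotropic manifolds.

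We retain their idea that an invariant form must be contracted when its base vector is expanded. We apply it to the span of all values of the form, together with Furstenberg's device of passing to a limit of normalized matrices \cite{Fur}. This proves the first assertion for all groups at once and without structure theory. The second assertion reduces to the description of compact groups of rank one.

\begin{MainTheorem}\label{thm:C}
Let $G$ be unimodular. For $\phi\in\calV^\infty(G)^{G\times G}$ and $\psi\in\calV^\infty(G)^{L_G}$, formula \eqref{eq:main} defines a valuation $\phi*\psi$ that is independent of the admissible pair and depends continuously on $(\phi,\psi)$. With this operation $\calV^\infty(G)^{G\times G}$ is an associative algebra and $\calV^\infty(G)^{L_G}$ is a module over it. Furthermore:
\begin{enumerate}
\item $\vol*\psi=\psi$ and $\phi*\vol=\phi$.
\item The canonical filtration satisfies $\calW_k^{G\times G}*\calW_l^{L_G}\subset\calW_{k+l-n}^{L_G}$.
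\item $\chi*\psi=\mu(\psi)\chi$ and $\phi*\chi=\mu(\phi)\chi$. Thus $\chi$ spans a two-sided ideal of square zero.
\item If $G$ is connected and $\psi$ is bi-invariant, then $(\phi*\psi)(\{e\})=\mu(\phi\cdot\Inv^*\psi)$, where the dot is the Alesker product and $\Inv(g)=g^{-1}$. This pairing on $\calV^\infty(G)^{G\times G}$ is perfect, that is, non-degenerate.
\end{enumerate}
\end{MainTheorem}

Multiplying $\vol$ by $t$ divides both $\mu$ and $*$ by $t$. Hence $(\phi\otimes\vol^*,\psi)\mapsto\phi*\psi$ is independent of $\vol$, which gives the formulation with a twist by $\Dens(\g^*)$ used in \cite{BFK}.

In that paper, Theorem \ref{thm:C} is deduced from the other two theorems by passing to compact quotients of the identity component and removing the dependence on all choices. The possibility of a direct construction is mentioned there without proof, and \cite[Theorem B]{BFK2} gives a Leibniz rule in an algebraic model of the convolution.

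Our construction is direct. For invariant forms, the integrand in the Alesker--Bernig formula is constant along the fibre of integration. Its value makes sense on every unimodular group and equals \eqref{eq:forms}. The required properties then come from the cotangent groupoid of Coste, Dazord and Weinstein \cite{CDW}, of which we use only two one-line identities. Theorem \ref{thm:B} enters only in (iv) and the second formula of (iii). Two steps are kept from the earlier proofs: the localization in Lemma \ref{lem:local}, and the quotient by a lattice in the proof of (iv).

\section{Preliminaries}\label{s:prelim}

\subsection{Lie groups}
We fix a left-invariant orientation of $G$. Smooth measures are then $n$-forms, and forms twisted by the orientation bundle are ordinary complex-valued forms. Right translation $R_g$ changes the orientation by $\varepsilon(g)=\sgn\det\Ad_g$, so right invariance of a form means $R_g^*\tau=\varepsilon(g)\tau$.

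The lifts of the translations to $T^*G$ and $\p$ are written $z\mapsto gz$ and $z\mapsto zg$. Thus $(x,\xi)\in G\times S$ corresponds to $x\xi\in\p$, the coadjoint action is $\xi\mapsto g\xi g^{-1}$, and
\[
\Omega(\p)^{L_G}=\Omega(S)\otimes\Lambda\g^*.
\]
If $G$ is unimodular, then $d\iota_y\vol=\mathcal L_y\vol=0$ for every left- or right-invariant vector field $y$. So \emph{left- or right-invariant $(n-1)$-forms on $G$ are closed}.

Fibre bundles are oriented with the fibre last. Integration over closed fibres then commutes with $d$.

\subsection{Smooth valuations}
The valuation $[[\nu,\omega]]$ assigns the number $\int_Z\nu+\int_{N(Z)}\omega$ to a compact submanifold with corners $Z$, where $N(Z)$ is the normal cycle. The space $\calV^\infty(G)$ carries the quotient topology from the pairs $(\nu,\omega)$ \cite{A2}. We orient $S$ as $N(\{e\})$.

A form on $\p$ is \emph{vertical} if its product with a contact form $\alpha$ vanishes. Vertical forms vanish on normal cycles. By Rumin \cite{Ru}, each $(n-1)$-form $\omega$ has a unique modification $\calR\omega=\omega+\alpha\wedge\eta$ with vertical differential, and $\calR$ is a linear differential operator. By Bernig and Br\"ocker \cite{BB}, the valuation $\phi=[[\nu,\omega]]$ and the pair
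\[
c_\phi=\pi_*\omega,\qquad\tau_\phi=d\calR\omega+\pi^*\nu
\]
determine each other. The form $\tau_\phi$ is closed and vertical, $\pi_*\tau_\phi=dc_\phi$, and $c_\phi(x)=\phi(\{x\})$. For example, $\chi=\{1,0\}$ and $\vol=\{0,\pi^*\vol\}$. A valuation is left- or bi-invariant if and only if $c_\phi$ is constant and $\tau_\phi$ has the same invariance.

Let $\calF^k$ be the ideal of forms generated by $\pi^*\Omega^k(G)$. For $0\leq k\leq n$, the space $\calW_k$ consists of the valuations $[[\nu,\omega]]$ with $\omega\in\calF^k$, see \cite[Proposition 5.2.5]{A1} and \cite{A2}. Negative indices are read as $0$. Both $d$ and $\calR$ preserve $\calF^k$. Indeed, $\alpha\in\calF^1$, and $\eta$ is obtained from $d\omega$ by inverting multiplication by $d\alpha$ on the contact hyperplane. This multiplication has bidegree $(1,1)$ for a splitting into the tangent space of $S$ and a Lagrangian complement. Hence $\phi\in\calW_k$ implies $\tau_\phi\in\calF^k$, and also $c_\phi=0$ if $k\geq1$.

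\subsection{Product and convolution}
The Alesker product is commutative, has unit $\chi$, and commutes with pull-back under local diffeomorphisms \cite{AF}. Let $a:\p\to\p$ be the antipodal map. For compact $G$ and $\psi=[[\nu,\omega]]$,
\begin{equation}\label{eq:pairing}
(\phi\cdot\psi)(G)=\int_Gc_\phi\,\nu+\int_\p\omega\wedge a^*\tau_\phi,
\end{equation}
and this pairing on $\calV^\infty(G)$ is non-degenerate. The formula is due to Bernig and the non-degeneracy to Alesker, see \cite[Theorem 1.3 and Corollary 1.4]{B}.

For any $G$, define $p_1,p_2:\p\times G\to\p$ and a form on $\p\times G$ by
\[
p_1(z,g)=z\,\pi(z)^{-1}g,\qquad p_2(z,g)=g^{-1}z,\qquad\Theta(\tau,\zeta)=p_2^*\zeta\wedge p_1^*\tau.
\]
If $\pi(z)=gh$, then $p_1=zh^{-1}$ and $p_2$ are the two components of the covector $dm^*z$ at $(g,h)$. For compact $G$ and arbitrary smooth valuations $\phi,\psi$, the convolution $\phi\circledast\psi$ is smooth and satisfies
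\begin{equation}\label{eq:AB}
\tau_{\phi\circledast\psi}=\int_G\Theta(\tau_\phi,\tau_\psi),\qquad\spt(\phi\circledast\psi)\subset(\spt\phi)(\spt\psi),
\end{equation}
where $\int_G$ is integration along the fibres of $\p\times G\to\p$ \cite[Theorem 1 and Proposition 5.5]{AB}. In \cite{AB} the formula is written for the forms $a^*\tau$. The antipodal map commutes with $p_1$ and $p_2$, and the sign in \eqref{eq:AB} is the one for which measures convolve in the usual way.

\section{Left-invariant forms and valuations}

In this section and the next, $G$ is unimodular.

\begin{Lemma}\label{lem:Q}
There is a continuous linear operator $Q$ on $\Omega(S)\otimes\Lambda\g^*$ of bidegree $(-1,0)$ with the following property. If $d\eta=0$ and $\pi_*\eta=0$, then $\eta=dQ\eta+\pi^*\lambda$ for a left-invariant form $\lambda$ on $G$.
\end{Lemma}

\begin{proof}
Hodge theory on $S$ gives a continuous operator $Q$ of degree $-1$ with $dQ+Qd=1-\Pi$, where $\Pi$ is the harmonic projection. Let $Q$ and $\Pi$ act on the first factor of the tensor product of complexes $\Omega(S)\otimes\Lambda\g^*$. The identity persists, so $\eta=dQ\eta+\Pi\eta$. Since $\pi_*\eta=0$, the coefficients of $\Pi\eta$ are harmonic forms on a sphere with integral zero. They are therefore constant functions.
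\end{proof}

Fix $\kappa\in\Omega^{n-1}(S)$ with integral $1$.

\begin{Proposition}\label{prop:admissible}
Each $\psi\in\calV^\infty(G)^{L_G}$ is represented by an admissible pair with
\begin{equation}\label{eq:omega}
\omega_\psi=Q\tau_\psi+c_\psi\kappa.
\end{equation}
The restriction of $\tau_\psi$ to $G\times\{\xi\}$ is $\mu(\psi)\vol$, with $\mu(\psi)\in\C$ independent of $\xi$. Every admissible pair representing $\psi$ has $\nu_\psi=\mu(\psi)\vol$.
\end{Proposition}

\begin{proof}
We have $\pi_*\tau_\psi=dc_\psi=0$. By Lemma \ref{lem:Q}, the form \eqref{eq:omega} satisfies $d\omega_\psi=\tau_\psi-t\pi^*\vol$ for a constant $t$. So $d\omega_\psi$ is vertical. As $\pi_*Q=0$, we also have $\pi_*\omega_\psi=c_\psi$, whence $\psi=[[t\vol,\omega_\psi]]$. For any admissible pair, $\omega_\psi$ restricts on $G\times\{\xi\}$ to a left-invariant $(n-1)$-form, which is closed. Hence $\tau_\psi$ restricts to $\nu_\psi$.
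\end{proof}

\section{Convolution of invariant forms}

Let $B$ be a manifold and $\eta\in\Omega(B\times G)$. The part of $\eta$ of degree $n$ along $G$ can be written as $\langle\eta\rangle_g\wedge\vol(g)$, with $\langle\eta\rangle_g\in\Omega(B)$. Here and below, a form followed by an argument denotes its pull-back under the indicated map.

\begin{Proposition}\label{prop:coefficient}
Let $\tau\in\Omega^n(\p)^{G\times G}$ and $\zeta\in\Omega^q(\p)^{L_G}$. Then $\langle\Theta(\tau,\zeta)\rangle_g=\tau*\zeta$ for every $g\in G$.
\end{Proposition}

\begin{proof}
The substitution $(z,g)\mapsto(z,gb)$ turns $(p_1,p_2)$ into $(p_1b,b^{-1}p_2)$. It multiplies both $\Theta$ and $\vol(g)$ by $\varepsilon(b)$, so $\langle\Theta\rangle_g$ does not depend on $g$. The substitution $(z,g)\mapsto(bz,bg)$ turns $(p_1,p_2)$ into $(bp_1,p_2)$, so $\langle\Theta\rangle$ is left-invariant.

Use coordinates $(g,h,\xi)$ with $z=gh\xi$, in which $p_1=(g,h\xi h^{-1})$ and $p_2=(h,\xi)$. It suffices to compute at $g=h=e$. This computation is pointwise, so we may take $\tau=\beta\wedge\st X$ and $\zeta=\gamma\wedge\st Y$ as in \eqref{eq:forms}. The differential of $h\xi h^{-1}$ is $\dot\xi+\dot h^\sharp$. With $e_I^*=e_{i_1}^*\wedge\dots\wedge e_{i_r}^*$ we get
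\begin{equation}\label{eq:expansion}
\Theta=\sum_I\gamma\wedge(\st Y\wedge e_I^*)(h)\wedge\iota_{e_I^\sharp}\beta\wedge(\st X)(g).
\end{equation}
We claim that
\begin{equation}\label{eq:rules}
\st Y\wedge e_I^*=(-1)^{(n-1)r}\st\iota_{e_I^*}Y,\qquad\big\langle(\st Y)(h)\wedge(\st X)(g)\big\rangle=(-1)^{nk}\st(X\wedge Y).
\end{equation}
The first identity is checked on monomials for $r=1$ and then iterated. Denote the left side of the second by $E(Y,X)$. For $y\in\g$, the vector $(\dot g,\dot h,\dot\xi)=(y,-y,0)$ is tangent to the factor $G$ of $\p\times G$. Contraction with it therefore produces forms with $\langle\,\cdot\,\rangle=0$. Since $\iota_y\st X=\st(X\wedge y)$, this gives
\[
E(Y,X\wedge y)=(-1)^{n-\deg Y}E(Y\wedge y,X)=(-1)^nE(y\wedge Y,X).
\]
The claim follows by induction from $E(Y,1)=\st Y$.

Now move $\iota_{e_I^\sharp}\beta$ to the front in \eqref{eq:expansion} and apply \eqref{eq:rules}. The result is \eqref{eq:forms}, because
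\[
(k-r)(q+r)+(n-1)r+nk\equiv(n+q)(k+r)+kr\pmod2.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:rules}
Let $\tau,\sigma\in\Omega^n(\p)^{G\times G}$ and $\zeta\in\Omega(\p)^{L_G}$.
\begin{enumerate}
\item $(\pi^*\vol)*\zeta=\zeta$ and $\tau*\pi^*\vol=\tau$.
\item If $\zeta$ is bi-invariant, so is $\tau*\zeta$.
\item If $\tau$ is closed, then $d(\tau*\zeta)=\tau*d\zeta$.
\item If $\tau$ and $\zeta$ are vertical, so is $\tau*\zeta$.
\item $\tau*(\sigma*\zeta)=(\tau*\sigma)*\zeta$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Item (i) is read off from \eqref{eq:forms}. For (ii), note that $(z,g)\mapsto(zb,g)$ turns $(p_1,p_2)$ into $(p_1,p_2b)$.

(iii) We have $d\Theta(\tau,\zeta)=\Theta(\tau,d\zeta)$. Being right-invariant in $g$, the form $\Theta$ is a sum of products of forms on $\p$ with right-invariant forms on $G$. Those of degree $n-1$ on $G$ are closed, so $\langle d\Theta\rangle=d\langle\Theta\rangle$.

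(iv) Pull all forms back to $T^*G\setminus0$, where $p_1,p_2$ are defined by the same formulas, and let $\alpha$ be the tautological $1$-form. As $(p_1,p_2)=dm^*z$, we have $\alpha(z)=p_1^*\alpha+p_2^*\alpha$. Hence $\alpha\wedge\langle\Theta\rangle=\langle\alpha\wedge\Theta\rangle=0$.

(v) For $(z,h,g)\in\p\times G\times G$ and $x=\pi(z)$, consider the form
\[
\zeta\big((gh)^{-1}z\big)\wedge\sigma(g^{-1}zx^{-1}gh)\wedge\tau(zx^{-1}g).
\]
Take its part of top degree in $h$, and then in $g$. By Proposition \ref{prop:coefficient} we obtain $(\tau*(\sigma*\zeta))\wedge\vol(h)\wedge\vol(g)$; the signs from moving $\vol(h)$ past $\tau$ and back past $\vol(g)$ cancel. Alternatively, use the coordinates $(z,b,g)$ with $b=gh$, and take the top degree in $g$ and then in $b$. This gives $((\tau*\sigma)*\zeta)\wedge\vol(b)\wedge\vol(g)$. Finally, $\vol(gh)\wedge\vol(g)=\vol(h)\wedge\vol(g)$.
\end{proof}

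\section{Compact groups}

In this section $G$ is compact and $\vol(G)=1$. The following lemma uses the localization argument of \cite[Proposition 5.7]{AB} and \cite[Proposition 5.1]{BFK}.

\begin{Lemma}\label{lem:local}
Let $\phi$ and $[[\nu,\omega]]$ be arbitrary smooth valuations, with $d\omega$ vertical. Then
\[
\phi\circledast[[\nu,\omega]]=\int_G\phi(\bullet\,h^{-1})\,d\nu(h)+\Big[\Big[0,\int_G\Theta(\tau_\phi,\omega)\Big]\Big].
\]
\end{Lemma}

\begin{proof}
We first compare the forms $\tau$ of the two sides, using \eqref{eq:AB}. The form of $\phi\circledast[[0,\omega]]$ is $d\int_G\Theta(\tau_\phi,\omega)$. In particular this differential is vertical, so it is also the form of the second summand. Next, $\Theta(\tau_\phi,\pi^*\nu)=(-1)^n\tau_\phi(zh^{-1})\wedge\nu(h)$ with $h=g^{-1}\pi(z)$, and $g\mapsto h$ changes the orientation by $(-1)^n\varepsilon(h)$. So the form of $\phi\circledast\nu$ is $\int_G\varepsilon(h)R_{h^{-1}}^*\tau_\phi\,d\nu(h)$, which is that of the first summand.

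Thus the two sides differ by a multiple of $\chi$ on each component of $G$. Both are supported in $(\spt\phi)(\spt\nu\cup\pi(\spt\omega))$. They therefore agree if this set contains no component of $G$, which is the case when its two factors have small diameter. The general case follows by bilinearity. Namely, for a fine partition of unity $(f_i)$ on $G$, write $(\nu,\omega)=\sum_i(f_i\nu,\calR(f_i\omega))$, and split a pair representing $\phi$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $N(G)=0$, we have $\psi(G)=\mu(\psi)$. Lemma \ref{lem:local} and Proposition \ref{prop:coefficient} give $\phi\circledast\psi=\mu(\psi)\phi+[[0,\tau_\phi*\omega_\psi]]$. This yields the first entry of \eqref{eq:main}. The second follows from \eqref{eq:AB} and Proposition \ref{prop:coefficient}.
\end{proof}

\begin{Lemma}\label{lem:pairing}
If $G$ is also connected and $\phi,\psi$ are bi-invariant, then
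\[
c_\phi\,\mu(\psi)+\pi_*(\tau_\phi*\omega_\psi)=(\Inv^*\phi\cdot\psi)(G).
\]
\end{Lemma}

\begin{proof}
Inversion changes the orientation of $G$ by $(-1)^n$ and lifts to $\p$ as $z\mapsto a(x^{-1}zx^{-1})$, where $x=\pi(z)$. On $S\times G$, with $S$ the fibre over $e$, we have $p_1=\xi g$ and $p_2=g^{-1}\xi$. So $p_2:S\times G\to\p$ is a diffeomorphism of degree $(-1)^n$, and $p_1=\Inv\circ a\circ p_2$. Therefore
\[
\pi_*(\tau_\phi*\omega_\psi)=\int_{S\times G}\Theta(\tau_\phi,\omega_\psi)=(-1)^n\int_\p\omega_\psi\wedge a^*\Inv^*\tau_\phi=\int_\p\omega_\psi\wedge a^*\tau_{\Inv^*\phi}.
\]
Since $c_{\Inv^*\phi}=c_\phi$, the lemma follows from \eqref{eq:pairing}.
\end{proof}

\section{Groups with bi-invariant valuations}

This section is independent of Sections 3--5.

\begin{Proposition}\label{prop:bounded}
Let $U$ be a euclidean space and $H\subset\mathrm{GL}(U)$ a subgroup. Let $\beta\neq0$ be a continuous $k$-form on the sphere $\p_+(U)$ with values in $\Lambda^lU\otimes\C$, where $k,l\geq1$. Suppose that $h^*\beta=\pm h\beta$ for each $h\in H$, where on the right $h$ acts on the values. Then $H$ is bounded.
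\end{Proposition}

\begin{proof}
We first show that $\|h\|\geq1$ for all $h\in H$. The integrals of $\beta$ over spherical $k$-simplices $\Delta$ are uniformly bounded, since each $\Delta$ lies in a great $k$-sphere. Linear maps permute these simplices. If $\|h\|<1$, then
\[
\int_\Delta\beta=\pm h^j\int_{h^{-j}\Delta}\beta\longrightarrow0\qquad(j\to\infty)
\]
for every $\Delta$, which forces $\beta=0$.

Now pull $\beta$ back to $U\setminus\{0\}$. We obtain a continuous function $F$ with values in $\Hom(\Lambda^kU,\Lambda^lU\otimes\C)$ such that
\[
F(tu)=t^{-k}F(u)\quad(t>0),\qquad F(hu)=\pm h\circ F(u)\circ h^{-1}\quad(h\in H).
\]
The span $W\neq0$ of its values is invariant under $H$. Let $\rho$ be the representation of $H$ on $W$, and fix a norm on $W$. We claim that, for some constant $C$,
\begin{equation}\label{eq:decay}
\|\rho(h)\|\leq C\|h\|^{-k},\qquad h\in H.
\end{equation}
Otherwise, choose $h_i$ with $\|h_i\|^k\|\rho(h_i)\|\to\infty$ and $h_i/\|h_i\|\to A\neq0$. For $u\notin\ker A$, the sequence
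\[
\|h_i\|^k\rho(h_i)F(u)=\pm F\big(h_iu/\|h_i\|\big)
\]
is bounded. Such $u$ are dense, so the corresponding values $F(u)$ span $W$. Thus the operators $\|h_i\|^k\rho(h_i)$ are bounded, a contradiction.

Apply \eqref{eq:decay} to $h$ and $h^{-1}$. Since $\|h^{-1}\|\geq1$, we get
\[
1\leq\|\rho(h)\|\,\|\rho(h^{-1})\|\leq C^2\|h\|^{-k}.\qedhere
\]
\end{proof}

For the converse direction we use weighted surface areas. As in Klain's work on even valuations \cite{Kl}, they are distinguished by their values on hypersurfaces.

\begin{Lemma}\label{lem:area}
Let $n\geq2$ and let $G$ carry a bi-invariant metric. There is a linear map $f\mapsto\phi_f$ from the even $\Ad$-invariant smooth functions on $S$ to $\calV^\infty(G)^{G\times G}$ such that $\phi_f$ is non-obvious whenever $f\neq0$.
\end{Lemma}

\begin{proof}
Identify $S$ with the unit sphere of $\g$, and let $\vol$ be the riemannian volume. The form $\omega_f=f(\xi)\st\xi$ is bi-invariant, and hence so is $\phi_f=[[0,\omega_f]]$. This form has degree $n-1$ along $G$, so it vanishes over submanifolds of smaller dimension. In particular $\phi_f$ vanishes on points. Over an embedded $(n-1)$-disc $Z$ with unit normal $\xi$, only the two oppositely oriented sheets $\pm\xi$ of $N(Z)$ contribute, and
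\[
\phi_f(Z)=\pm2\int_Zf(\xi)\,d\mathrm{area}.
\]
If $f\neq0$, this is non-zero for a suitable small disc. But an element of $\Span\{\chi,\vol\}$ takes the same value on $Z$ as on a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A bi-invariant metric gives the non-obvious valuation $\phi_1$. Conversely, let $\phi$ be bi-invariant. Write $\tau_\phi=\tau_0+\dots+\tau_{n-1}$ with $\tau_k\in\Omega^k(S)\otimes\Lambda^{n-k}\g^*$. If $\tau_\phi=\tau_0$, then $\tau_\phi$ is a constant multiple of $\pi^*\vol$, because it is closed and $S$ is connected. In that case $\phi\in\Span\{\chi,\vol\}$. So a non-obvious $\phi$ has $\tau_k\neq0$ for some $1\leq k\leq n-1$.

Conjugation acts on the two factors of $G\times S$ separately, and so it preserves $\tau_k$ up to sign. By Proposition \ref{prop:bounded} with $U=\g^*$ and $l=n-k$, the group $\Ad(G)$ is bounded. Its closure is a compact group and preserves an inner product on $\g$. This gives a bi-invariant metric.

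Now let $G$ be connected with a bi-invariant metric. By \cite[Lemma 7.5]{Mi}, $G=K\times V$ with $K$ compact and $V$ a vector space. Hence $H=\pm\Ad(G)$ is compact. If $H$ has two distinct orbits on $S$, average over $H$ a real smooth function equal to $0$ on one and to $1$ on the other. The resulting function $f$ takes infinitely many values, so its powers are linearly independent. By Lemma \ref{lem:area}, so are the valuations $\phi_{f^j}$.

Otherwise, the connected sphere $S$ is the union of at most two closed orbits of $\Ad(G)$, and so it is a single orbit. Then $[\g,y]=y^\perp$ for every $y\neq0$, and the centralizer of $y$ is $[\g,y]^\perp=\R y$. As $n\geq2$, it follows that $V=0$ and that $G$ is a non-abelian compact connected group of rank one. The only such groups are $S^3$ and $\mathrm{SO}(3)$ \cite[Chapter V, \S1]{BtD}. For these, $G\times G$ is transitive on $\p$. A bi-invariant $\phi$ is then determined by the values of $c_\phi$ and $\tau_\phi$ at one point, so the dimension is finite.
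\end{proof}

\section{Convolution on unimodular groups}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose an admissible pair for $\psi$ and set
\begin{equation}\label{eq:def}
\phi*\psi=\mu(\psi)\phi+[[0,\tau_\phi*\omega_\psi]].
\end{equation}
By Proposition \ref{prop:rules}, $d(\tau_\phi*\omega_\psi)=\tau_\phi*d\omega_\psi$ is vertical. So $(0,\tau_\phi*\omega_\psi)$ is admissible, and
\[
\tau_{\phi*\psi}=\mu(\psi)\tau_\phi+\tau_\phi*d\omega_\psi=\tau_\phi*\tau_\psi.
\]
Thus \eqref{eq:def} is a left-invariant valuation with the pair \eqref{eq:main}. It is bi-invariant if $\psi$ is, by Proposition \ref{prop:rules}(ii).

Two choices of $\omega_\psi$ differ by a closed form $\eta$ with $\pi_*\eta=0$. By Lemma \ref{lem:Q}, $\eta=dQ\eta+\pi^*\lambda$. The form $\tau_\phi*dQ\eta$ is exact, so its integral over $S$ vanishes. In formula \eqref{eq:forms} for $\tau_\phi*\pi^*\lambda$, only the terms with $I=\emptyset$ and $k=n-1$ have degree $n-1$ along $S$. Their integral over $S$ is a linear function of $\pi_*\tau_\phi$, which is zero. Hence $\pi_*(\tau_\phi*\eta)=0$, and $\phi*\psi$ is independent of the choice. Continuity follows by choosing \eqref{eq:omega}.

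Let $\phi'$ be another bi-invariant valuation. By \eqref{eq:def} and Proposition \ref{prop:rules}(v),
\[
\phi'*(\phi*\psi)=\mu(\psi)\,\phi'*\phi+[[0,\tau_{\phi'}*(\tau_\phi*\omega_\psi)]]=(\phi'*\phi)*\psi.
\]

(i) This follows from \eqref{eq:def} and Proposition \ref{prop:rules}(i).

(ii) If $\phi\in\calW_k$ and $\psi\in\calW_l$, then $\tau_\phi\in\calF^k$, and the form \eqref{eq:omega} lies in $\calF^l$. By \eqref{eq:forms}, the $(n-1)$-form $\tau_\phi*\omega_\psi$ has degree at most $(n-k)+(n-1-l)$ along $S$. It therefore lies in $\calF^{k+l-n}$, and both summands of \eqref{eq:def} belong to $\calW_{k+l-n}$.

(iv) Note that $\mu(\chi)=0$, since $\tau_\chi=0$. In the basis $\chi,\vol$ of their span, both pairings have the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. This settles the case in which there are no other bi-invariant valuations.

In the remaining case $G=K\times V$ with $K$ compact and $V$ a vector space. For $n\geq2$ this follows from Theorem \ref{thm:B} and \cite[Lemma 7.5]{Mi}, and for $n=1$ it is trivial. Let $\Gamma\subset V$ be a lattice. The groups $G$ and $G/\Gamma$ have the same left-invariant and the same bi-invariant forms on their cosphere bundles. By Proposition \ref{prop:admissible}, pull-back identifies their bi-invariant valuations, and it respects both pairings. Both pairings also scale in the same way with $\vol$. So we may assume that $G$ is compact and $\vol(G)=1$. Lemma \ref{lem:pairing} now gives
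\[
(\phi*\psi)(\{e\})=(\Inv^*\phi\cdot\psi)(G)=(\phi\cdot\Inv^*\psi)(G)=\mu(\phi\cdot\Inv^*\psi).
\]
In particular the pairing is symmetric. If $\phi\neq0$, then $(\Inv^*\phi\cdot\psi)(G)\neq0$ for some $\psi\in\calV^\infty(G)$, because \eqref{eq:pairing} is non-degenerate. Averaging $\psi$ over $G\times G$ does not change this number. Hence the pairing is perfect.

(iii) As $\tau_\chi=0$, formula \eqref{eq:main} gives $\chi*\psi=\mu(\psi)\chi$ and $\phi*\chi=c\chi$ for some constant $c$. Neither $c$ nor $\mu(\phi)$ changes on restriction to the identity component. There (iv) gives $c=\mu(\phi\cdot\chi)=\mu(\phi)$. Finally, $\chi*\chi=\mu(\chi)\chi=0$.
\end{proof}

\end{document}
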